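\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathrm m}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\title[Homogenization of min-max Hamilton-Jacobi equations]{Stochastic homogenization of min-max Hamilton-Jacobi equations by an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35F21}
\keywords{stochastic homogenization, nonconvex Hamilton-Jacobi equation, min-max formula, obstacle problem, viscosity solution}

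\begin{document}

\begin{abstract}
We give a short proof of Gao's homogenization theorem and min-max formula for Hamiltonians built from stably paired quasiconvex and quasiconcave pieces. One obstacle problem replaces the case analysis of the earlier proofs. When there are two or more pairs, the monotonicity hypothesis of the theorem has to be corrected, essentially by exchanging a finite minimum with an essential supremum. We show that under the hypothesis as originally stated the formula can fail in dimension one, and homogenization itself can fail in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $d\geq1$, and let $H(p,x,\omega)$ be a Hamiltonian that is coercive in $p$ and stationary ergodic in $(x,\omega)$. For $\epsilon>0$ and a bounded uniformly continuous datum $u_0\in\mathrm{BUC}(\RR^d)$, denote by $u^\epsilon(x,t,\omega)$ the viscosity solution of
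\begin{equation}\label{HJe}
\begin{cases}
u^\epsilon_t+H(Du^\epsilon,\frac{x}{\epsilon},\omega)=0 & \text{in }\RR^d\times(0,\infty),\\
u^\epsilon(\cdot,0,\omega)=u_0 & \text{on }\RR^d.
\end{cases}\tag{$\mathrm{HJ}^\epsilon$}
\end{equation}
We say that $H$ \emph{homogenizes}, with \emph{effective Hamiltonian} $\overline H\in C(\RR^d)$, if almost surely, for every $u_0$, the functions $u^\epsilon$ converge locally uniformly as $\epsilon\to0$ to the solution of
\begin{equation}\label{HJbar}
\begin{cases}
\overline u_t+\overline H(D\overline u)=0 & \text{in }\RR^d\times(0,\infty),\\
\overline u(\cdot,0)=u_0 & \text{on }\RR^d.
\end{cases}\tag{$\overline{\mathrm{HJ}}$}
\end{equation}
This paper concerns the main theorem of Gao \cite{Gao}, in which $H$ is an alternating maximum and minimum of quasiconvex and quasiconcave Hamiltonians. All references to that paper are to its arXiv version.

\subsection{Overview}

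\subsubsection{The literature}
Convex Hamiltonians homogenize by the work of Souganidis \cite{S} and of Rezakhanlou and Tarver \cite{RT}. Quasiconvex ones were treated by Davini and Siconolfi \cite{DS} for $d=1$ and by Armstrong and Souganidis \cite{AS} in all dimensions (see also \cite{GaoPAMS}). For $d=1$ no convexity is needed, as shown by Armstrong, Tran and Yu \cite{ATY2} and by Gao \cite{Gao1d}. For $d\geq2$ homogenization may fail. The first example is due to Ziliotto \cite{Z}, and Feldman and Souganidis \cite{FS} extended it to Hamiltonians with a strict saddle point.

On the positive side, Armstrong, Tran and Yu \cite{ATY1} homogenized $(|p|^2-1)^2$ plus a random potential. Qian, Tran and Yu \cite{QTY} simplified that proof by a decomposition method, and obtained min-max formulas for a class of even separable Hamiltonians. Gao \cite{Gao} introduced stable pairs and contact values in order to remove evenness and separability. These last two papers are the closest to ours, and both the formula and the idea of adding one piece at a time come from them.

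Theorem 1 of \cite{Gao} cannot be proved exactly as stated, because it is false (Theorem \ref{thm:counter} below). We prove its full conclusion with its monotonicity condition \eqref{M} replaced by a corrected condition \eqref{Mp}, and with all other hypotheses unchanged.

\subsubsection{The difficulties and the key ideas}
The main difficulty is to bound from above the effective Hamiltonian of $\max\{V,G\}$, where $V$ is quasiconvex. One has a subsolution for $V$ and another for $G$, and needs a single function that is a subsolution for both. For quasiconcave $G$, the proofs in \cite{QTY,Gao} distinguish three regions of slopes. One is handled by reflecting $V$ and using the inf-sup formula, one by the quasiconcavity of $G$, and the flat region between them by deforming the potential. In \cite{Gao} the last step also requires the metric problem and a perturbation of the Hamiltonians. A further argument then passes to several pairs.

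We take instead \emph{the lowest subsolution for $V$ that lies above the given subsolution for $G$}. Where it touches this obstacle, it inherits the inequality for $G$. Elsewhere, minimality forces its supergradients onto a level set of $V$, and there the pairing gives the inequality for $G$. The argument does not distinguish between slopes and requires no convexity or concavity of $G$, so it serves unchanged at every step of the induction. Its ingredients are classical: the bump construction of Perron's method \cite{I}, and the fact, central to the work of Barron and Jensen \cite{BJ}, that convexity allows one to take minima of subsolutions. The only homogenization theorem that we quote is the convex one.

\subsection{The assumptions and main results}
Fix $\ell\geq1$. Let $\check H_1\geq\dots\geq\check H_\ell$ be quasiconvex in $p$, and let $\hat H_1\leq\dots\leq\hat H_\ell$ be quasiconcave in $p$. The Hamiltonian $H_\ell$ is defined by the recursion
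\begin{equation}\label{rec}
H_{\frac12}:=\hat H_1,\qquad H_k:=\max\{\check H_k,H_{k-\frac12}\},\qquad H_{k+\frac12}:=\min\{\hat H_{k+1},H_k\}.
\end{equation}
The assumptions are those of \cite{Gao}. Here $G$ stands for any of the $\check H_k$, $\hat H_k$.
\begin{enumerate}
\item[(A1)] The probability space $(\Omega,\mathcal F,\PP)$ carries an ergodic measure-preserving group $(\tau_z)_{z\in\RR^d}$, the function $G$ is measurable, and $G(p,x,\tau_z\omega)=G(p,x+z,\omega)$.
\item[(A2)] As $|p|\to\infty$, we have $\essinf_{(x,\omega)}\check H_k\to+\infty$ and $\esssup_{(x,\omega)}\hat H_k\to-\infty$.
\item[(A3)] For compact $K\subset\RR^d$, the function $G$ is bounded on $K\times\RR^d\times\Omega$, and each $G(\cdot,\cdot,\omega)$ is uniformly continuous on $K\times\RR^d$.
\item[(A4)] At every $(x,\omega)$, the pairs $(\check H_k,\hat H_k)$, $1\leq k\leq\ell$, and $(\check H_{k-1},\hat H_k)$, $2\leq k\leq\ell$, are stable.
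\end{enumerate}

\begin{definition}[\cite{Gao}]\label{def:stable}
Let $V(p)$ be quasiconvex, let $\Lambda(p)$ be quasiconcave, and put $\Delta:=\{\Lambda\geq V\}$. The pair $(V,\Lambda)$ is \emph{stable}, with \emph{contact values} $\m(V,\Lambda)$ and $\M(V,\Lambda)$, in the following two cases.
\begin{enumerate}
\item[(i)] $\Delta=\emptyset$. Then $\m:=\min V$ and $\M:=\max\Lambda$.
\item[(ii)] $\Delta\neq\emptyset$, and for some constant $c$ we have $V=c$ on $\partial\Delta$ and $V>c$ outside $\Delta$. Then $\m=\M:=c$.
\end{enumerate}
\end{definition}

\begin{notation}
Put $\m_k(x,\omega):=\m(\check H_k,\hat H_k)$ and $\M_k(x,\omega):=\M(\check H_{k-1},\hat H_k)$, with $\M_1:=\max_p\hat H_1$. Taking essential bounds over $(x,\omega)$, set
\begin{align*}
\overline\m_k&:=\esssup\m_k, & \alpha_k&:=\esssup\,\min_pH_k,\\
\underline\M_k&:=\essinf\M_k, & \beta_k&:=\essinf\,\max_pH_{k-\frac12}.
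\end{align*}
The monotonicity condition of \cite{Gao} is
\begin{equation}\label{M}
\overline\m_1\geq\dots\geq\overline\m_\ell\qquad\text{and}\qquad\underline\M_1\leq\dots\leq\underline\M_\ell.\tag{M}
\end{equation}
The corrected condition, which is empty for $\ell=1$, is
\begin{equation}\label{Mp}
\alpha_k=\overline\m_k\quad\text{and}\quad\beta_k=\underline\M_k\qquad\text{for }2\leq k\leq\ell.\tag{M$'$}
\end{equation}
\end{notation}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A4)}. Then each $\check H_k$ and $\hat H_k$ homogenizes, and the following statements hold.
\begin{enumerate}
\item[(a)] Under \eqref{Mp}, $H_\ell$ homogenizes. Its effective Hamiltonian is continuous and coercive, and is given by
\begin{equation}\label{formula}
\overline{H_\ell}=\max\Big\{\overline{\check H_\ell},\overline\m_\ell,\min\Big\{\overline{\hat H_\ell},\underline\M_\ell,\dots,\max\Big\{\overline{\check H_1},\overline\m_1,\overline{\hat H_1}\Big\}\dots\Big\}\Big\}.
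\end{equation}
\item[(b)] Without any monotonicity condition, let $L$ be the right side of \eqref{formula} with each $\overline\m_k$ replaced by $\alpha_k$, and let $U$ be the right side of \eqref{formula} with each $\underline\M_k$ replaced by $\beta_k$. Let $\overline u_L$ and $\overline u_U$ solve \eqref{HJbar} with these Hamiltonians. Then almost surely, for every $u_0\in\mathrm{BUC}(\RR^d)$, the solutions of \eqref{HJe} with $H=H_\ell$ satisfy
\begin{equation}\label{sandwich}
\overline u_U-o(1)\leq u^\epsilon\leq\overline u_L+o(1)\qquad\text{locally uniformly as }\epsilon\to0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:M}
Condition \eqref{M} says that, for all $k$,
\[
\min_{j\leq k}\,\esssup\m_j=\overline\m_k\qquad\text{and}\qquad\max_{j\leq k}\,\essinf\M_j=\underline\M_k.
\]
Apart from one degenerate kind of pair (see Remark \ref{rem:compare}), condition \eqref{Mp} says that
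\[
\esssup\,\min_{j\leq k}\m_j=\overline\m_k\qquad\text{and}\qquad\essinf\,\max_{j\leq k}\M_j=\underline\M_k.
\]
It then holds whenever the contact values are monotone at each $(x,\omega)$. It also follows from \eqref{M} whenever the $\m_j$ approach their suprema simultaneously and the $\M_j$ approach their infima simultaneously. This is so in the separable setting of \cite{QTY}.
\end{remark}

\begin{theorem}\label{thm:counter}
For $\ell=2$ there are Hamiltonians, radial in $p$, that satisfy {\rm(A1)--(A4)} and \eqref{M} with strict inequalities, in each of the following situations.
\begin{enumerate}
\item[(a)] $d=1$, the medium is periodic, and \eqref{formula} is false.
\item[(b)] $d=2$, and $H_2$ does not homogenize.
\end{enumerate}
\end{theorem}

Part (b) also disproves Conjecture 1 of \cite{Gao}, which predicts homogenization under (A1)--(A4) alone. Theorem \ref{thm:main} is proved in Sections \ref{sec:prelim}--\ref{sec:hom}. The counterexamples are independent of that proof and are given in Section \ref{sec:counter}.

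\section{Preliminaries}\label{sec:prelim}

The following lemma contains all that we use about stable pairs.

\begin{lemma}\label{lem:pair}
Let $(V,\Lambda)$ be a stable pair of continuous functions with $V\to+\infty$ and $\Lambda\to-\infty$ at infinity. Then $\Lambda(q)<V(q)$ whenever $V(q)>\m$ or $\Lambda(q)<\M$. Moreover, $\min_p\max\{V,\Lambda\}=\m$.
\end{lemma}

\begin{proof}
This is clear if $\Delta=\emptyset$. Otherwise $\Delta$ is compact, so each of its points lies on a segment with endpoints in $\partial\Delta$, where $V=\Lambda=c$. Hence $V\leq c\leq\Lambda$ on $\Delta$, which is the first claim. The second follows because $V>c$ outside $\Delta$.
\end{proof}

Call $G$ \emph{admissible} if it satisfies (A1), (A3) and one of the two limits in (A2), and \emph{coercive} if that limit is $+\infty$. Maxima and minima of admissible Hamiltonians are admissible.

The optimal moduli of continuity in (A3) are invariant under $\tau$, hence almost surely deterministic. By continuity, a bound on $G$ that holds for a.e.\ $(x,\omega)$ holds for all $x$ on an invariant event of full probability. After discarding an invariant null set, we may therefore assume that the limit in (A2) is uniform in $(x,\omega)$ and that the moduli do not depend on $\omega$. In particular,
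\begin{equation}\label{UC}
\max\{-N,\min\{G,N\}\}\ \text{ is uniformly continuous on }\RR^d\times\RR^d
\end{equation}
for every $N>0$, with a modulus independent of $\omega$.

We quote four standard results.
\begin{enumerate}
\item[(F1)] For coercive admissible Hamiltonians, \eqref{HJe} has a unique solution that is bounded and uniformly continuous on bounded time intervals. The comparison principle holds, on the whole space and on bounded cylinders, and the solution map is nonexpansive in the sup norm. If $u_0$ is also Lipschitz, then $u^\epsilon$ is Lipschitz in $(x,t)$, uniformly in $\epsilon$. See \cite{CL} and \cite[Chapter 1]{T}.
\item[(F2)] Let $V(p,x)$ be continuous, and coercive and quasiconvex in $p$. A continuous function on a ball is a viscosity subsolution of $V(Dz,x)\leq\mu$ if and only if it is Lipschitz and satisfies this inequality almost everywhere. See \cite[Lemma 2.1]{AS}, where this is proved by mollification.
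\item[(F3)] If $f(x,\omega)$ is bounded, measurable and stationary, then almost surely $f(\cdot/\epsilon,\omega)$ converges weakly in $L^1_{\rm loc}$ to its expectation. This is the ergodic theorem \cite[Theorem 7.2]{JKO}.
\item[(F4)] Let $F$ be admissible, coercive and convex in $p$. For each $p$ there is a constant $\overline F(p)$ such that the bounded solution of $v^\epsilon+F(p+Dv^\epsilon,x/\epsilon,\omega)=0$ in $\RR^d$ converges to $-\overline F(p)$ locally uniformly, almost surely. See \cite[Theorem 1]{AS}.
\end{enumerate}

We work with one-sided versions of the usual approximate correctors. Differential inequalities are meant in the viscosity sense, and $D^+$, $D^-$ denote the superdifferential and the subdifferential.

\begin{definition}
An admissible $G$ has \emph{subcorrectors at $(p,\mu)$}, for a given $\omega$, if for every open ball $B$ there are $w^\epsilon\in C(\overline B)$, defined for all small $\epsilon$, such that
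\[
G(Dw^\epsilon,x/\epsilon,\omega)\leq\mu\ \text{ in }B\qquad\text{and}\qquad w^\epsilon\to p\cdot x\ \text{ uniformly on }\overline B.
\]
\emph{Supercorrectors} are defined by the opposite inequality. We set
\begin{align*}
G^+(p)&:=\inf\{\mu:\text{almost surely $G$ has subcorrectors at }(p,\mu)\},\\
G^-(p)&:=\sup\{\mu:\text{almost surely $G$ has supercorrectors at }(p,\mu)\}.
\end{align*}
\end{definition}

Both functions are deterministic and are nondecreasing in $G$. Replacing $w^\epsilon$ by $-w^\epsilon$ gives the duality
\begin{equation}\label{dual}
(G^*)^\pm(p)=-G^\mp(-p),\qquad\text{where }G^*(p,x,\omega):=-G(-p,x,\omega).
\end{equation}
We can also \emph{tilt} correctors by adding $(p'-p)\cdot x$. By \eqref{UC}, this turns sub- or supercorrectors at $(p,\mu)$ into ones at $(p',\mu+\eta)$ or $(p',\mu-\eta)$ respectively, provided $|p'-p|$ is small in terms of $\eta>0$ and a bound for $|\mu|$.

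The next bound is well known (compare \cite[Lemma 25]{Gao1d}).

\begin{lemma}\label{lem:floor}
Let $G$ be admissible. If $G$ is coercive, then $G^-\geq\esssup\min_qG$. If $-G$ is coercive, then $G^+\leq\essinf\max_qG$.
\end{lemma}

\begin{proof}
By \eqref{dual} it suffices to prove the first claim. Let $\mu<\esssup\min_qG$ and $Z:=\{y:\min_qG(q,y,\omega)\geq\mu\}$. This closed set is stationary and $\PP(0\in Z)>0$. By (F3), almost surely every ball meets $\epsilon Z$ for all small $\epsilon$, so $\dist(\cdot,\epsilon Z)\to0$ locally uniformly. Put
\[
w^\epsilon(x):=p\cdot x+C\dist(x,\epsilon Z).
\]
On $\epsilon Z$ the inequality $G(q,x/\epsilon,\omega)\geq\mu$ holds for every $q$. Off $\epsilon Z$ every $q\in D^-w^\epsilon(x)$ has $|q|\geq C-|p|$, so the inequality holds if $C$ is large. Thus the $w^\epsilon$ are supercorrectors at $(p,\mu)$.
\end{proof}

\section{Some properties of quasiconvex and quasiconcave Hamiltonians}

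\subsection{The effective Hamiltonians of the pieces}
Homogenization of the pieces is known, and is quoted in \cite{Gao}. Since \cite{AS} assumes slightly more than quasiconvexity, we include a derivation from the convex case. According to \cite{AS}, the idea of such a reduction goes back to unpublished work of Lions and Souganidis.

\begin{lemma}\label{lem:pieces}
Let $V$ be admissible, coercive and quasiconvex. Then $\overline V:=V^+$ is continuous and coercive, and $V^+\leq V^-$.
\end{lemma}

\begin{proof}
We have $\inf V\leq V^+(p)\leq\sup V(p,\cdot,\cdot)$, and tilting shows that $V^+$ is continuous. Subsolutions of $V\leq\mu$ have a common Lipschitz constant $C_\mu$, so $V^+(p)<\mu$ implies $|p|\leq C_\mu$. This is coercivity.

Suppose that $V^-(p)<\mu<\mu'<V^+(p)$. By Lemma \ref{lem:floor}, off an invariant null set the convex sets $A_\nu(x,\omega):=\{q:V(q,x,\omega)\leq\nu\}$, $\mu\leq\nu\leq\mu'$, are all nonempty. They lie in a fixed ball $B_R$. The function
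\[
F(q,x,\omega):=\int_\mu^{\mu'}\dist(q,A_\nu(x,\omega))\,d\nu
\]
is stationary, and it is convex, Lipschitz and coercive in $q$. If $|x-y|$ is small in terms of $\eta$, then $A_\nu(x,\omega)\subset A_{\nu+\eta}(y,\omega)$, whence $F(q,y,\omega)\leq F(q,x,\omega)+\eta(|q|+R)$. So (F4) applies. The functions $p\cdot x+v^\epsilon+\overline F(p)$ are subcorrectors for $F$ at every level above $\overline F(p)$, and supercorrectors at every level below it.

If $\overline F(p)>0$, they are supercorrectors for $V$ at $(p,\mu)$, because $F>0$ implies $V>\mu$. This contradicts $V^-(p)<\mu$. If $\overline F(p)\leq0$, they are subcorrectors for $V$ at every level above $\mu'$, by \eqref{UC} and because $F\leq\delta$ implies $\dist(q,A_{\mu'})\leq\delta/(\mu'-\mu)$. This contradicts $\mu'<V^+(p)$.
\end{proof}

For a quasiconcave piece $\Lambda$, put $\overline\Lambda(p):=-\overline{\Lambda^*}(-p)$. By \eqref{dual}, each $G\in\{\check H_k,\hat H_k\}$ now has a continuous function $\overline G$ with
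\begin{equation}\label{pieces}
G^+\leq\overline G\leq G^-.
\end{equation}

\subsection{Subsolutions above an obstacle}
The next lemma is the heart of the proof. It is deterministic, and assumes nothing about the shape of $G$.

\begin{lemma}\label{lem:obstacle}
Let $B$ be an open ball, $\mu\in\RR$ and $V,G\in C(\RR^d\times\overline B)$, with $V$ coercive and quasiconvex in $p$. Assume that
\begin{equation}\label{level}
V(q,x)=\mu\quad\Longrightarrow\quad G(q,x)\leq\mu.
\end{equation}
Let $w\leq v$ in $C(\overline B)$ satisfy $G(Dw,x)\leq\mu$ and $V(Dv,x)\leq\mu$ in $B$. Then there is $u\in C(\overline B)$ with $w\leq u\leq v$ and $\max\{V,G\}(Du,x)\leq\mu$ in $B$.
\end{lemma}

\begin{proof}
The set
\[
\mathcal S:=\{z\in C(\overline B):\ w\leq z\leq v,\ \ V(Dz,x)\leq\mu\text{ in }B\}
\]
contains $v$ and is bounded, closed and equi-Lipschitz, hence compact. Let $u$ minimize $\int_Bz$ over $\mathcal S$. Fix $x_0\in B$ and $q\in D^+u(x_0)$. We know that $V(q,x_0)\leq\mu$, and must show that $G(q,x_0)\leq\mu$.

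If $u(x_0)=w(x_0)$, then $q\in D^+w(x_0)$ and we are done. If $V(q,x_0)=\mu$, we are done by \eqref{level}. It remains to rule out the case in which $u(x_0)>w(x_0)$ and $V(q,x_0)<\mu$.

In that case, let $\phi\in C^1$ touch $u$ strictly from above at $x_0$, with $D\phi(x_0)=q$. On a small closed ball $B'\subset B$ centered at $x_0$ we have $V(D\phi,x)\leq\mu$ and $\phi>w$. Choose $\delta>0$ such that $\phi-\delta>w$ on $B'$ and $\phi-\delta>u$ on $\partial B'$. Replace $u$ by $\min\{u,\phi-\delta\}$ on $B'$. The new function belongs to $\mathcal S$ by (F2) and has a smaller integral, a contradiction.
\end{proof}

\begin{corollary}\label{cor:glue}
Let $G$ be admissible, $c\in\RR$, $V=\check H_k$ and $\Lambda=\hat H_k$.
\begin{enumerate}
\item[(i)] If almost surely $G\leq V$ wherever $V>c$, then $(\max\{V,G\})^+\leq\max\{\overline V,c,G^+\}$.
\item[(ii)] If almost surely $G\geq\Lambda$ wherever $\Lambda<c$, then $(\min\{\Lambda,G\})^-\geq\min\{\overline\Lambda,c,G^-\}$.
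\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu>\max\{\overline V(p),c,G^+(p)\}$. Almost surely \eqref{level} holds, and on each ball there are subcorrectors $v^\epsilon$ for $V$ and $w^\epsilon$ for $G$ at $(p,\mu)$. Add to $v^\epsilon$ the constant $\|v^\epsilon-w^\epsilon\|_\infty=o(1)$, so that $w^\epsilon\leq v^\epsilon$. Lemma \ref{lem:obstacle} gives subsolutions for $\max\{V,G\}$ between $w^\epsilon$ and $v^\epsilon$, and these converge to $p\cdot x$. This proves (i). The same argument for $\Lambda^*$, $G^*$ and $-c$ gives (ii), by \eqref{dual}.
\end{proof}

\section{The proof of the min-max bounds}

Define $U_{\frac12}=L_{\frac12}:=\overline{\hat H_1}$ and
\begin{align*}
U_k&:=\max\{\overline{\check H_k},\overline\m_k,U_{k-\frac12}\}, & U_{k+\frac12}&:=\min\{\overline{\hat H_{k+1}},\beta_{k+1},U_k\},\\
L_k&:=\max\{\overline{\check H_k},\alpha_k,L_{k-\frac12}\}, & L_{k+\frac12}&:=\min\{\overline{\hat H_{k+1}},\underline\M_{k+1},L_k\}.
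\end{align*}
Thus $U_\ell$ and $L_\ell$ are the functions $U$ and $L$ of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:bounds}
Under {\rm(A1)--(A4)}, $H_s^+\leq U_s$ and $H_s^-\geq L_s$ for $s=\frac12,1,\frac32,\dots,\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pair}, for a.e.\ $(x,\omega)$ and every $p$,
\begin{equation}\label{impl}
\check H_k>\overline\m_k\ \Longrightarrow\ \hat H_k\leq\check H_k,\qquad\quad
\hat H_{k+1}<\underline\M_{k+1}\ \Longrightarrow\ \check H_k\geq\hat H_{k+1}.
\end{equation}
The set of $(p,x)$ where one of these implications fails is open. Hence, almost surely, they hold for all $(p,x)$.

\emph{The base case.} For $s=\frac12$ the claim is \eqref{pieces}.

\emph{The step from $k-\frac12$ to $k$.} Since $H_{k-\frac12}\leq\hat H_k$, Corollary \ref{cor:glue}(i) and \eqref{impl} give
\[
H_k^+\leq\max\{\overline{\check H_k},\overline\m_k,H_{k-\frac12}^+\}\leq U_k.
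\]
Since $H_k$ is coercive and lies above $\check H_k$ and $H_{k-\frac12}$, Lemma \ref{lem:floor} and \eqref{pieces} give
\[
H_k^-\geq\max\{\overline{\check H_k},\alpha_k,H_{k-\frac12}^-\}\geq L_k.
\]

\emph{The step from $k$ to $k+\frac12$.} Since $H_k\geq\check H_k$, Corollary \ref{cor:glue}(ii) and \eqref{impl} give
\[
H_{k+\frac12}^-\geq\min\{\overline{\hat H_{k+1}},\underline\M_{k+1},H_k^-\}\geq L_{k+\frac12}.
\]
Since $H_{k+\frac12}$ tends to $-\infty$ and lies below $\hat H_{k+1}$ and $H_k$, Lemma \ref{lem:floor} and \eqref{pieces} give
\[
H_{k+\frac12}^+\leq\min\{\overline{\hat H_{k+1}},\beta_{k+1},H_k^+\}\leq U_{k+\frac12}.\qedhere
\]
\end{proof}

\section{Homogenization}\label{sec:hom}

We pass from correctors to the Cauchy problem by Evans's perturbed test function method \cite{E}.

\begin{proposition}\label{prop:hom}
Let $H$ be admissible and coercive. Let $L,U\in C(\RR^d)$ be coercive, with $L\leq H^-$ and $H^+\leq U$. Then almost surely \eqref{sandwich} holds for every $u_0\in\mathrm{BUC}(\RR^d)$.
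\end{proposition}

\begin{proof}
Almost surely, $H$ has supercorrectors at all rational $(p,\mu)$ with $\mu<L(p)$, and subcorrectors at all rational $(p,\mu)$ with $\mu>U(p)$. Fix such an $\omega$. By tilting and the continuity of $L$ and $U$, the restriction to rational $(p,\mu)$ can be dropped.

By (F1) we may assume that $u_0$ is Lipschitz, and then $(u^\epsilon)$ is precompact for locally uniform convergence on $\RR^d\times[0,\infty)$. By comparison, it suffices to show that each subsequential limit $u$ satisfies $u_t+L(Du)\leq0$ and $u_t+U(Du)\geq0$. We prove the first inequality. The second follows in the same way from subcorrectors.

Let $\varphi$ be smooth, let $u-\varphi$ have a strict local maximum at $(x_0,t_0)$ with $t_0>0$, and put $p:=D\varphi(x_0,t_0)$. Suppose that $\eta:=\varphi_t(x_0,t_0)+\mu>0$ for some $\mu<L(p)$. Take supercorrectors $w^\epsilon$ at $(p,\mu)$ on a ball around $x_0$, and set
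\[
\varphi^\epsilon(x,t):=\varphi(x,t)+w^\epsilon(x)-p\cdot x.
\]
Every element of $D^-\varphi^\epsilon(x,t)$ has the form $(q+D\varphi(x,t)-p,\varphi_t(x,t))$ with $q\in D^-w^\epsilon(x)$. By \eqref{UC},
\[
\varphi^\epsilon_t+H(D\varphi^\epsilon,x/\epsilon,\omega)\geq\eta/2
\]
in every sufficiently small cylinder $Q$ around $(x_0,t_0)$, the size being independent of $\epsilon$. By comparison, $u^\epsilon-\varphi^\epsilon$ attains its maximum over $\overline Q$ on $\partial Q$. Since $\varphi^\epsilon\to\varphi$ uniformly, so does $u-\varphi$. This contradicts the strictness of the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:hom} with $L=U$ to $\check H_k$ and to $\hat H_k^*$, using Lemma \ref{lem:pieces}. After the change $u\mapsto-u$ in the second case, we see that the pieces homogenize and that the functions in \eqref{pieces} are their effective Hamiltonians.

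The functions $L_\ell$ and $U_\ell$ are continuous, and they are coercive because they lie above $\overline{\check H_\ell}$. So (b) follows from Propositions \ref{prop:bounds} and \ref{prop:hom}. Finally, $\alpha_1=\overline\m_1$ by Lemma \ref{lem:pair}. Under \eqref{Mp}, both $L_\ell$ and $U_\ell$ therefore equal the right side of \eqref{formula}, and (a) follows from (b).
\end{proof}

\section{The failure of the original monotonicity condition}\label{sec:counter}

We first justify the comparison of the two conditions made in Remark \ref{rem:M}.

\begin{remark}\label{rem:compare}
Put $\check H_0:=+\infty$. The distributive law and the ordering of the pieces give, by induction,
\[
H_k=\min_{j\leq k}\max\{\check H_j,\hat H_j\},\qquad H_{k-\frac12}=\max_{j\leq k}\min\{\check H_{j-1},\hat H_j\}.
\]
By Lemma \ref{lem:pair} and its proof,
\[
\min_pH_k=\min_{j\leq k}\m_j,\qquad\max_pH_{k-\frac12}\geq\max_{j\leq k}\M_j.
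\]
In particular, \eqref{Mp} implies \eqref{M}. The last inequality is an equality if each pair $(V,\Lambda)=(\check H_{j-1},\hat H_j)$ satisfies $\Lambda\leq\M$ outside $\Delta$. Call a pair \emph{degenerate} if this fails. Radial pairs are never degenerate. In a degenerate pair $\Delta\neq\emptyset$ and $\Lambda\equiv\M$ on $\Delta$, because the convex set $\{\Lambda>\M\}$ cannot cross $\partial\Delta$.
\end{remark}

Both examples below use only pairs of the form $(|p|+A,\,B-|p|)$. Such a pair is stable and nondegenerate, with
\begin{equation}\label{cones}
\m=\max\Big\{A,\frac{A+B}2\Big\},\qquad\M=\min\Big\{B,\frac{A+B}2\Big\}.
\end{equation}

\subsection{The formula}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Let $\Omega=\RR/2\pi\ZZ$, with normalized Lebesgue measure and the translations. Let $\sigma_+,\sigma_-\geq0$ be the positive and negative parts of $\sin(x+\omega)$. Take
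\[
\check H_1=|p|-2\sigma_+,\qquad\hat H_1=-|p|-2\sigma_-,\qquad\check H_2=|p|-4,\qquad\hat H_2=-|p|.
\]
The pieces are ordered and satisfy (A1)--(A4). By \eqref{cones}, $\m_1=\M_2=-\sigma_+$ and $\m_2=-2$, while $\M_1=-2\sigma_-$. Hence
\[
\overline\m_1=0>-2=\overline\m_2,\qquad\underline\M_1=-2<-1=\underline\M_2.
\]
At each point one of $\sigma_\pm$ vanishes, so $H_2(0,x,\omega)\equiv0$. Thus $u_0=0$ gives $u^\epsilon\equiv0$, and $\overline{H_2}(0)=0$. On the other hand, the innermost maximum in \eqref{formula} is at least $\overline\m_1=0$. The right side of \eqref{formula} at $p=0$ is therefore $\max\{-4,-2,\min\{0,-1\}\}=-1$.
\end{proof}

\begin{remark}
The proofs of Lemmas 16 and 18 in \cite{Gao} end with the identities
\[
\max_p\,\essinf H_{k-\frac12}=\underline\M_k,\qquad\min_p\,\esssup H_k=\overline\m_k.
\]
In the example above the first one reads $0=-1$. These identities are used there to obtain what in our notation are the bounds $H_{k-\frac12}^+\leq\underline\M_k$ and $H_k^-\geq\overline\m_k$. Our proof uses \eqref{Mp} only to obtain the same two bounds, so it yields the conclusion of Theorem \ref{thm:main}(a) whenever they are true.
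\end{remark}

\subsection{Homogenization}
The medium below is a Poisson version of Ziliotto's field of long segments \cite{Z}, and the use of barriers along the segments follows \cite{Z,FS}. A periodic layered structure takes the place of their saddle point. Jin \cite{J} uses a periodic structure for the same purpose in the viscous quasiconvex setting.

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
\emph{Step 1: the medium.} Consider a Poisson process of horizontal and vertical segments in $\RR^2$. For each orientation, the center $z$ and the half-length $n\geq1$ have intensity $n^{-3}\,dz\,dn$. Call a segment \emph{retained} if no other segment, at least as long, comes within distance $20$ of it. Any two retained segments are more than $20$ apart. Let $S$ be the union of the retained horizontal segments, and put
\[
W(x):=(7-\dist(x,S))_+\in[0,7].
\]
This function is $1$-Lipschitz. It equals $7$ on $S$ and vanishes within distance $13$ of every retained vertical segment.

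Let $\theta$ be uniform on $\RR/4\ZZ$ and independent of the segments, and put
\[
s:=\dist(x_1+\theta,4\ZZ)\in[0,2],\qquad a:=\min\{3,5s-2\}\leq1+2s.
\]
Translations are mixing for the Poisson process and ergodic for $\theta$, so their product action is ergodic.

For $T\geq20$, let $\mathcal A_T$ be the set of all possible segments that have half-length at least $2T$ and meet $B_{5T}$. Let $\mathcal A_T^h\subset\mathcal A_T$ consist of the horizontal ones with center in $B_{T/20}$ and half-length in $[2T,3T]$. By scaling, the intensity measures $\kappa$ of $\mathcal A_T$ and $\kappa'$ of $\mathcal A_T^h$ do not depend on $T$, and
\[
0<\kappa'\leq\kappa\leq2\int_{2T}^\infty10T(10T+2n)\,n^{-3}\,dn<\infty.
\]
Let $E_T^h$ be the event that the process has exactly one segment in $\mathcal A_T$, and that this segment lies in $\mathcal A_T^h$. The segment is then retained, because its $20$-neighborhood lies in $B_{5T}$. Define $E_T^v$ in the same way with a vertical segment. Each of these events has probability $\kappa'e^{-\kappa}$.

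\emph{Step 2: the Hamiltonian.} Take
\begin{align*}
\check H_1&=|p|-a-W, & \hat H_1&=-7-|p|-W,\\
\check H_2&=|p|-5-W, & \hat H_2&=3+2s-|p|-W.
\end{align*}
The pieces are ordered and satisfy (A1)--(A4). Since $\hat H_1<\check H_1$, we have $H_2=h-W$, where
\[
h(p,x):=\max\big\{|p|-5,\ \min\{3+2s-|p|,\ |p|-a\}\big\}.
\]
By \eqref{cones},
\[
\m_1=-a-W\leq2,\qquad\m_2=s-1-W\leq1,\qquad\M_1\leq-7,\qquad\M_2\geq-6.
\]
On $E_T^v$ there are points with $s=W=0$, and $\m_1$ is continuous in $x$, so $\overline\m_1=2$. Thus \eqref{M} holds strictly.

Let $u$ solve $u_t+H_2(Du,x,\omega)=0$ with $u(\cdot,0)=0$. The Hamiltonian is Lipschitz in $x$ and $1$-Lipschitz in $p$. By finite speed of propagation \cite[Section V]{CL}, a subsolution and a supersolution in $B_T\times(0,T)$ that are ordered at $t=0$ are ordered at $(0,T)$.

\emph{Step 3: a horizontal segment.} On $E_T^h$, let $z$ be the center of the segment and put
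\[
\phi(x):=4(1-s)_+-4-3|x_2-z_2|\leq0.
\]
We claim that $H_2(q,x,\omega)\leq0$ for $x\in B_T$ and $q\in D^+\phi(x)$. Note that $|q|\leq5$. If $x_2=z_2$, then $h\leq7=W$. If $x_2\neq z_2$, then $h\leq0$, as the following cases show.
\begin{itemize}
\item If $s=0$, then $|q|\geq3=3+2s$.
\item If $0<s<1$, then $|q|=5\geq3+2s$.
\item If $s=1$, then $D^+\phi(x)$ is empty.
\item If $s>1$, then $|q|=3=a$.
\end{itemize}
So $\phi$ is a time-independent subsolution, and
\begin{equation}\label{low}
u(0,T)\geq\phi(0)\geq-4-\tfrac{3}{20}T\qquad\text{on }E_T^h.
\end{equation}

\emph{Step 4: a vertical segment.} On $E_T^v$, let $z$ be the center of the segment. Choose $y$ with $|y-z_1|\leq2$ and $y+\theta\in4\ZZ$, and put
\[
r:=|x_1-y|,\qquad\psi(x):=\int_0^r\min\{2+2\xi,13\}\,d\xi\geq0.
\]
We claim that $H_2(q,x,\omega)\geq1$ for $x\in B_T$ and $q\in D^-\psi(x)$. If $r\geq\frac{11}2$, then $|q|=13$ and $H_2\geq13-5-7=1$. If $r<\frac{11}2$, then $W(x)=0$, and $h\geq1$ as the following cases show.
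\begin{itemize}
\item If $r=0$, then $s=0$ and $|q|\leq2$, so $h\geq\min\{3-|q|,|q|+2\}\geq1$.
\item If $0<r\leq2$, then $s=r$ and $|q|=2+2s$, so $h\geq\min\{1,2+2s-a\}=1$.
\item If $r>2$, then $|q|\geq6$, so $h\geq|q|-5\geq1$.
\end{itemize}
So $\psi-t$ is a supersolution, and
\begin{equation}\label{up}
u(0,T)\leq13|y|-T\leq26-\tfrac{7}{20}T\qquad\text{on }E_T^v.
\end{equation}

\emph{Step 5: conclusion.} For $u_0=0$ and $\epsilon=1/T$ we have $u^\epsilon(0,1,\omega)=u(0,T)/T$. By \eqref{low} and \eqref{up}, for all $\epsilon\leq\frac1{20}$ each of the inequalities
\[
u^\epsilon(0,1,\omega)\geq-\tfrac3{20}-4\epsilon,\qquad u^\epsilon(0,1,\omega)\leq-\tfrac7{20}+26\epsilon
\]
holds with probability at least $\kappa'e^{-\kappa}$. Hence $u^\epsilon(0,1,\cdot)$ does not converge to a constant, even in probability.
\end{proof}

This Hamiltonian is not separable, so it does not settle the conjecture of \cite{QTY} on radial Hamiltonians with an additive potential.

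\end{document}
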